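\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amssymb,amsmath,stmaryrd,proof}

\newcommand{\rn}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\lbi}{\rn{LBI}}
\newcommand{\fbi}{\rn{fBI}}
\newcommand{\sbi}{\rn{sBI}}
\newcommand{\abi}{\rn{aBI}}
\newcommand{\lr}[1]{\ensuremath{{#1}_{\mathsf L}}}
\newcommand{\rr}[1]{\ensuremath{{#1}_{\mathsf R}}}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\wandz}{\ensuremath{{\wand}^{0}_{\mathsf L}}}
\newcommand{\mtop}{\top^{*}}
\newcommand{\ea}{\varnothing_{+}}
\newcommand{\ex}{\varnothing_{\times}}
\newcommand{\eo}{\varnothing_{\circ}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\foc}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\hole}{\{\cdot\}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
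\newcommand{\splits}{\mathrel{\triangleright}}
\DeclareMathOperator{\surf}{sf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fc}{foc}
\DeclareMathOperator{\cl}{cl}

\title{Full Focusing and the Limits of Proof-search\\
in the Logic of Bunched Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Full Focusing and the Limits of Proof-search in BI}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The logic of Bunched Implications (BI) has an additive and a multiplicative
implication, and their interaction makes proof-search hard to control. The
focused calculus of Gheorghiu and Marin retains contraction and two axioms on
arbitrary formulas, whose elimination they leave open. In this paper we give a
finitely branching focused calculus with atomic identity axioms and no
structural rules, and show that it is complete for BI under every polarisation.
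With a loop check, search in this calculus terminates on every sequent from
which one of the two implications is absent. No other set of connectives has a
decision procedure: we show that BI is undecidable already for formulas built
from one propositional letter and the two implications. Hence a fragment of BI
is decidable if and only if it omits an implication.
\end{abstract}

\section{Introduction}

The \emph{Logic of Bunched Implications} (BI)~\cite{OP99,Pym02} joins
intuitionistic logic to multiplicative intuitionistic linear logic, and
underlies the assertion language of Separation Logic~\cite{Reynolds02}. Its
contexts are trees, called \emph{bunches}, built with two context-formers, only
one of which allows weakening and contraction. In this work we ask how tightly
backward proof-search over bunches can be controlled. We show that it can be
fully focused, that it needs no structural rules, and that it then terminates
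for every set of connectives that has a decision procedure at all.

The \emph{focusing principle}~\cite{Andreoli92} says that a provable sequent has
a proof in which invertible rules are applied eagerly, and in which a formula
chosen for a non-invertible rule is decomposed until its polarity changes.
Following Armel\'in's work on uniform proofs~\cite{Armelin02}, Gheorghiu and
Marin~\cite{GM21} introduced a focused calculus $\fbi$ for BI. Their
completeness theorem has two limitations. First, it relies on two axioms, called
$\rn P$ and $\rn N$, which close a branch with an arbitrary formula in focus.
They ask whether these can be removed. Second, $\fbi$ has a contraction rule
that can copy any part of a neutral context any number of times between two
focused phases. There is also a point to repair: as printed, $\fbi$ absorbs too
little weakening, and misses some provable sequents
(Remark~\ref{rem:weakening}).

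We address these points in two steps. The first is a calculus $\sbi$ with atomic
identity axioms, in which the structural rules are confined to the boundaries
between phases. Its completeness is proved by building a model out of focused
provability. The method is Okada's~\cite{Okada02}, and was used for
cut-elimination in BI by Galatos and Jipsen~\cite{GJ17} and by
Frumin~\cite{Frumin22}. We use a polarised form of Okada's invariant, akin to
normalisation by evaluation for polarised intuitionistic logic~\cite{AS19}. It
takes the place of the syntactic arguments used for other
logics~\cite{CMS16,Simmons14}, and it also covers every extension of BI by
simple structural rules.

The second step absorbs the structural rules, giving a calculus $\abi$ in which
each sequent has finitely many reductions. For \emph{unfocused} proofs such an
absorption is due to Arisaka~\cite{Arisaka16}, whose essences and candidates
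correspond to our surfaces and splits. Focusing adds a difficulty. One focused
phase may consume several layers of a bunch, and all the copying that it needs
must be done before it starts. We show that finitely many rearrangements of the
bunch, called \emph{views}, suffice.

Search cannot always terminate. Galatos, Jipsen, Knudstorp, and
Ramanayake~\cite{GJKR26} recently proved that BI is undecidable, contrary to
several earlier claims. Their tiling argument covers the fragment
$\{\land,\lor,\neg,\wand\}$, and they give a second proof for BI using
and-branching counter machines. In the other direction, the logic of
distributive residuated lattices, which lacks $\to$, is
decidable~\cite{Kozak09}, and Arisaka~\cite{Arisaka13} has studied decidability
in the absence of both $\wand$ and the multiplicative unit. We settle the
question for every set of connectives. Search in $\abi$ terminates if $\to$
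never occurs on the left, or if $\wand$ never occurs on the right. On the other
hand, the fragment $\{\to,\wand\}$ is undecidable, even with a single
propositional letter and no constants.

In Section~\ref{sec:BI} we present BI: Section~\ref{sec:syntax} recalls the
sequent calculus, and Sections~\ref{sec:order} and~\ref{sec:views} analyse its
structural rules. Section~\ref{sec:foc} concerns focusing:
Section~\ref{sec:pol} gives the polarised syntax, Section~\ref{sec:calculi} the
two calculi, and Sections~\ref{sec:sbi} and~\ref{sec:abi} their completeness.
Section~\ref{sec:limits} concerns termination: Section~\ref{sec:term} gives the
decision procedure, and Section~\ref{sec:undec} the undecidability result and
the classification of fragments. Section~\ref{sec:conclusion} lists some
remaining questions.

\section{The Structure of Bunches}\label{sec:BI}

\subsection{Syntax and Sequent Calculus}\label{sec:syntax}

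\begin{definition}[Formula, Bunch]
Let $A$ range over a denumerable set of propositional letters. Formulas and
bunches are given by
\begin{align*}
\varphi&::=A\mid\top\mid\bot\mid\mtop\mid\varphi\land\varphi\mid
 \varphi\lor\varphi\mid\varphi\to\varphi\mid\varphi*\varphi\mid
 \varphi\wand\varphi\\
\Gamma&::=\varphi\mid\ea\mid\ex\mid(\Gamma;\Gamma)\mid(\Gamma,\Gamma)
\end{align*}
Coherent equivalence $\equiv$ is the least congruence making the semicolon a
commutative monoid operation with unit $\ea$, and the comma one with unit $\ex$.
\end{definition}

Bunches are binary trees throughout, and are \emph{not} identified up to
$\equiv$. We write $\Gamma(\Delta)$ for a bunch with a distinguished sub-tree
$\Delta$. To treat both halves of BI at once, $\circ$ ranges over the two
context-formers. The tuple $(\eo,1_\circ,\otimes_\circ,\supset_\circ)$ stands
for $(\ea,\top,\land,\to)$ if $\circ$ is the semicolon, and for
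$(\ex,\mtop,*,\wand)$ if it is the comma.

\begin{definition}[System $\lbi$]
The calculus $\lbi$ has the rules of Figure~\ref{fig:lbi}, including
$\rn{cut}$.
\end{definition}

\begin{figure}[t]
\fbox{\begin{minipage}{.96\linewidth}\centering\small
$\infer{A\seq A}{}\qquad
 \infer{\Gamma(\bot)\seq\chi}{}\qquad
 \infer{\eo\seq 1_\circ}{}\qquad
 \infer{\Gamma(1_\circ)\seq\chi}{\Gamma(\eo)\seq\chi}$\\[1.5ex]
$\infer{\Gamma(\varphi\otimes_\circ\psi)\seq\chi}
   {\Gamma(\varphi\circ\psi)\seq\chi}\qquad
 \infer{\Gamma\circ\Delta\seq\varphi\otimes_\circ\psi}
   {\Gamma\seq\varphi&\Delta\seq\psi}\qquad
 \infer{\Gamma\seq\varphi\supset_\circ\psi}{\Gamma\circ\varphi\seq\psi}$\\[1.5ex]
$\infer{\Gamma((\varphi\supset_\circ\psi)\circ\Delta)\seq\chi}
   {\Delta\seq\varphi&\Gamma(\psi)\seq\chi}\qquad
 \infer{\Gamma(\varphi\lor\psi)\seq\chi}
   {\Gamma(\varphi)\seq\chi&\Gamma(\psi)\seq\chi}\qquad
 \infer{\Gamma\seq\varphi_1\lor\varphi_2}{\Gamma\seq\varphi_i}$\\[1.5ex]
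$\infer[\rn W]{\Gamma(\Delta;\Delta')\seq\chi}{\Gamma(\Delta)\seq\chi}\qquad
 \infer[\rn C]{\Gamma(\Delta)\seq\chi}{\Gamma(\Delta;\Delta)\seq\chi}$\\[1.5ex]
$\infer[\rn E\ (\Gamma\equiv\Gamma')]{\Gamma\seq\chi}{\Gamma'\seq\chi}\qquad
 \infer[\rn{cut}]{\Gamma(\Delta)\seq\chi}
   {\Delta\seq\varphi&\Gamma(\varphi)\seq\chi}$
\end{minipage}}
\caption{Sequent Calculus $\lbi$}\label{fig:lbi}
\end{figure}

By induction on $\varphi$, every sequent $\varphi\seq\varphi$ is provable, so
provability is closed under substitution of formulas for letters.

A \emph{BI-algebra} is a Heyting algebra with a commutative monoid $(*,\mtop)$
and an operation $\wand$ such that $x*y\le z$ iff $x\le y\wand z$. A valuation
of the letters gives each formula a value $\sem\varphi$. It also gives each
bunch a value, on reading $\circ$ as $\otimes_\circ$ and $\eo$ as $1_\circ$. We
need only the following standard fact about BI~\cite{Pym02,Frumin22}.

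\begin{lemma}[Algebraic Soundness]\label{lem:alg}
If $\vdash_{\lbi}\Gamma\seq\varphi$, then $\sem\Gamma\le\sem\varphi$ for every
valuation in every BI-algebra.
\end{lemma}

\subsection{Structural Preorder}\label{sec:order}

\begin{definition}[Structural Preorder]
A preorder on bunches is \emph{compatible} if both context-formers are monotone
for it. Let $\preceq$ be the least compatible preorder that contains $\equiv$
and satisfies $(\Gamma;\Delta)\preceq\Gamma$ and $\Gamma\preceq(\Gamma;\Gamma)$.
Write $\Gamma\simeq\Delta$ if $\Gamma\preceq\Delta\preceq\Gamma$.
\end{definition}

Thus $\Gamma\preceq\Delta$ says that $\Gamma\seq\chi$ reduces to
$\Delta\seq\chi$ by $\rn W$, $\rn C$, and $\rn E$. Modulo $\simeq$, the
semicolon is a binary meet and $\ea$ is the greatest element. Since a meet
satisfies the commutative monoid laws, $\preceq$ is also the least compatible
preorder containing the following \emph{basic pairs}: the commutative monoid
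laws for the comma, in both directions, and
\[
(\Gamma_1;\Gamma_2)\preceq\Gamma_i\qquad\quad
\Gamma\preceq(\Gamma;\Gamma)\qquad\quad\Gamma\preceq\ea .
\]
Infinitely many bunches lie above a given one. The next two definitions extract
the finite amount of information that proof-search needs.

\begin{definition}[Surface]
For sets $X$ and $Y$, let $x\in X\odot Y$ mean that one of the two sets contains
$x$ and the other contains $\ex$. The surface of a bunch is defined by
\begin{gather*}
\surf(\varphi)=\{\varphi\}\qquad\surf(\ex)=\{\ex\}\qquad\surf(\ea)=\emptyset\\
\surf(\Gamma;\Delta)=\surf(\Gamma)\cup\surf(\Delta)\qquad
\surf(\Gamma,\Delta)=\surf(\Gamma)\odot\surf(\Delta)
\end{gather*}
\end{definition}

\begin{definition}[Split]
The splits $\Gamma\splits\Delta_1|\Delta_2$ of a bunch are generated as follows.
\begin{description}
\item[(s1)] If the root of $\Gamma$ is not a comma, then
 $\Gamma\splits\Gamma|\ex$ and $\Gamma\splits\ex|\Gamma$.
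\item[(s2)] If $\Gamma_i\splits\Delta_1|\Delta_2$ for some $i$, then
 $(\Gamma_1;\Gamma_2)\splits\Delta_1|\Delta_2$.
\item[(s3)] If $\Gamma\splits\Delta_1|\Delta_2$ and
 $\Gamma'\splits\Delta_1'|\Delta_2'$, then
 $(\Gamma,\Gamma')\splits(\Delta_1,\Delta_1')|(\Delta_2,\Delta_2')$.
\end{description}
A split $\Gamma\splits\Delta_1|\Delta_2$ is \emph{proper} if
$\Delta_1\ne\Gamma$.
\end{definition}

A bunch has finitely many splits. Let $\#\Gamma$ count the semicolons of
$\Gamma$ together with its leaves other than $\ex$.

\begin{lemma}[Decomposition]\label{lem:dec}
Let $\Gamma$ be a bunch.
\begin{enumerate}
\item If $x$ is a formula or $\ex$, then $\Gamma\preceq x$ iff
 $x\in\surf(\Gamma)$.
\item $\Gamma\preceq(\Lambda_1,\Lambda_2)$ iff there is a split
 $\Gamma\splits\Delta_1|\Delta_2$ with $\Delta_1\preceq\Lambda_1$ and
 $\Delta_2\preceq\Lambda_2$.
\item Let $\Gamma\splits\Delta_1|\Delta_2$. If the split is proper then
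 $\#\Delta_1<\#\Gamma$, and otherwise $\Delta_2\equiv\ex$.
\item The relation $\preceq$ is decidable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ``if'' direction is an induction on $\Gamma$. For the converse, $\odot$
is monotone, commutative, and associative, with unit $\{\ex\}$. So the relation
$\surf(\Gamma)\supseteq\surf(\Gamma')$ is a compatible preorder containing the
basic pairs, and therefore holds whenever $\Gamma\preceq\Gamma'$. Take
$\Gamma'=x$.

(2) Induction on splits gives $\Gamma\preceq(\Delta_1,\Delta_2)$, whence the
``if'' direction. For the converse, let $\Sp(\Gamma)$ be the upward closure of
the set of splits of $\Gamma$, pairs being ordered componentwise. By induction,
$\Gamma$ has splits that are componentwise $\equiv$ to $\Gamma|\ex$ and to
$\ex|\Gamma$. So these two pairs lie in $\Sp(\Gamma)$, and (s3) gives
$\Lambda_1|\Lambda_2\in\Sp(\Lambda_1,\Lambda_2)$. It now suffices to show that
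the preorder
\[
\Gamma\preceq\Gamma'\ \text{ and }\ \Sp(\Gamma)\supseteq\Sp(\Gamma')
\]
is compatible and contains the basic pairs, for then it equals $\preceq$.

Multiply upward closed sets of pairs by applying the comma componentwise and
closing upward. This product is monotone, commutative, and associative, and has
unit $\Sp(\ex)$. By (s3), $\Sp(\Gamma_1,\Gamma_2)$ is the product of
$\Sp(\Gamma_1)$ and $\Sp(\Gamma_2)$. This gives the monoid laws and
compatibility for the comma. The pairs $(\Gamma_1;\Gamma_2)\preceq\Gamma_i$ are
covered by (s2). There remain the cases $\Gamma'=\ea$ and
$\Gamma'=(\Gamma;\Gamma)$, and compatibility for the semicolon, where
$\Gamma=(\Gamma_1;\Gamma_2)$ and $\Gamma'=(\Gamma_1';\Gamma_2')$. In each, a
split of $\Gamma'$ obtained by (s1) lies above $\Gamma|\ex$ or $\ex|\Gamma$. A
split obtained by (s2) is a split of $\Gamma$ in the second case, and lies in
$\Sp(\Gamma_i')\subseteq\Sp(\Gamma_i)\subseteq\Sp(\Gamma)$ in the third.

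(3) Induction on splits shows that $\#\Delta_1+\#\Delta_2\le\#\Gamma$, and that
$\#\Delta_1=\#\Gamma$ only if $\Delta_1=\Gamma$. If $\Delta_1=\Gamma$ then
$\#\Delta_2=0$, so $\Delta_2$ is built from $\ex$ by commas.

(4) Recurse on the right-hand bunch, using (1), (2), and the fact that the
semicolon is a meet and $\ea$ is greatest.
\qed\end{proof}

\begin{example}\label{ex:deep}
The bunch $\Gamma_0=(((A_1,A_2);A_4),A_3)$ has a split $\Delta_1|\Delta_2$ with
$\Delta_1\equiv A_1$ and $\Delta_2\equiv(A_2,A_3)$. It discards $A_4$ from the
inside of the bunch and then reassociates.
\end{example}

\subsection{Views}\label{sec:views}

A left rule acts on a part of a bunch. A view exposes such a part, and keeps a
copy of each layer that is taken apart on the way to it.

\begin{definition}[Frame, View]
A \emph{frame} is a bunch whose leftmost leaf is a hole; that is, it is $\hole$,
or $\cC\{\hole\circ\Delta\}$ for a frame $\cC$ and a bunch $\Delta$. Here
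$\cC\{\Theta\}$ denotes the result of filling the hole with $\Theta$. The
\emph{views} of $\Gamma$ are the pairs $\cC[\Delta]$ of a frame and a bunch
generated as follows.
\begin{description}
\item[(v1)] $\hole[\Gamma]$ is a view of $\Gamma$.
\item[(v2)] If $\cC[\Delta]$ is a view of $\Gamma$ and
 $\Delta\splits\Delta_1|\Delta_2$ is proper, then $\cC_1[\Delta_1]$ is a view of
 $\Gamma$, where $\cC_1=\cC\{(\hole,\Delta_2);\Delta\}$.
\end{description}
\end{definition}

\begin{lemma}[Sufficiency of Views]\label{lem:view}
Let $\Gamma$ be a bunch.
\begin{enumerate}
\item The set of views $\cC[\Delta]$ of $\Gamma$ is finite and computable, and
 each satisfies $\Gamma\preceq\cC\{\Delta\}$.
\item If $\Gamma\preceq\cD\{\Lambda\}$ for a frame $\cD$, then some view
 $\cC[\Delta]$ of $\Gamma$ satisfies $\Delta\preceq\Lambda$ and
 $\cC\{\Theta;\Delta\}\preceq\cD\{\Theta\}$ for all $\Theta$.
\end{enumerate}
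\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:dec}, in (v2) we have $\#\Delta_1<\#\Delta$ and
$\Delta\preceq((\Delta_1,\Delta_2);\Delta)$.

(2) We use induction on $\cD$, for all $\Lambda$. If $\cD=\hole$, take the view
(v1). Otherwise $\cD=\cD'\{\hole\circ\Lambda'\}$. The induction hypothesis gives
a view $\cC[\Delta]$ with $\Delta\preceq\Lambda\circ\Lambda'$ and
\[
\cC\{(\Theta\circ\Lambda');\Delta\}\preceq\cD'\{\Theta\circ\Lambda'\}
=\cD\{\Theta\}\qquad\text{for all }\Theta .
\]
If $\circ$ is the semicolon, the same view works, since $\Delta\preceq\Lambda$
and $(\Theta;\Delta)\preceq((\Theta;\Lambda');\Delta)$. If $\circ$ is the comma,
choose a split $\Delta\splits\Delta_1|\Delta_2$ with $\Delta_1\preceq\Lambda$
and $\Delta_2\preceq\Lambda'$. If it is improper, then $\Delta\preceq\Lambda$
and $\Theta\equiv(\Theta,\Delta_2)\preceq(\Theta,\Lambda')$, so the same view
works again. If it is proper, the view $\cC_1[\Delta_1]$ of (v2) works, because
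\[
\cC_1\{\Theta;\Delta_1\}=\cC\{((\Theta;\Delta_1),\Delta_2);\Delta\}
\preceq\cC\{(\Theta,\Lambda');\Delta\}
\]
for all $\Theta$.
\qed\end{proof}

\section{A Fully Focused System}\label{sec:foc}

Sections~\ref{sec:order} and~\ref{sec:views} never look inside a formula, so
they apply equally to bunches of polarised formulas.

\subsection{Polarisation}\label{sec:pol}

We use the polarised syntax of~\cite{GM21}, with no restriction on repeated
shifts.

\begin{definition}[Polarised Syntax]
Partition the letters into positive letters $A^+$ and negative letters $A^-$.
Positive formulas $P,Q$ and negative formulas $N,M$ are given by
\begin{align*}
P,Q&::=L\mid P\lor Q\mid P*Q\mid P\land^+Q\mid\top^+\mid\mtop\mid\bot
 &L&::=A^+\mid\dn N\\
N,M&::=R\mid P\to N\mid P\wand N\mid N\land^-M\mid\top^-
 &R&::=A^-\mid\up P
\end{align*}
Depolarisation $\floor\cdot$ erases shifts and signs. A bunch or frame is
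\emph{positive} if all its formulas are positive, and \emph{neutral} if they all
have the form $L$.
\end{definition}

In polarised formulas, the additive instances of $\otimes_\circ$ and $1_\circ$
are $\land^+$ and $\top^+$.

\begin{definition}[Polarised Sequents]
An \emph{unfocused} sequent is $\Gamma\seq N$ with $\Gamma$ positive. It is
\emph{neutral} if $\Gamma$ is neutral and $N$ has the form $R$. A \emph{focused}
sequent is $\Gamma\seq\foc P$ or $\cC\{\foc N\}\seq R$, with $\Gamma$ and $\cC$
neutral.
\end{definition}

By inserting shifts, every sequent of $\lbi$ is the depolarisation of an
unfocused sequent. Since the invertible phase involves no choices, we perform it
in a single step, as with the patterns of~\cite{Zeilberger08} and the synthetic
rules of~\cite{CMS16}. Call a pair $(\cC,R)$ with $\cC$ neutral a \emph{test}.
For sets $X,Y$ of neutral bunches and a set $T$ of tests, put
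\begin{align*}
X\circ Y&=\{\Gamma\circ\Delta:\Gamma\in X,\ \Delta\in Y\},\\
X\cdot_\circ T&=\{(\cC\{\hole\circ\Delta\},R):\Delta\in X,\ (\cC,R)\in T\}.
\end{align*}

\begin{definition}[Inversion]
The finite sets $\inv(P)$ of neutral bunches and $\inv(N)$ of tests are defined
by
\begin{align*}
\inv(L)&=\{L\} & \inv(R)&=\{(\hole,R)\}\\
\inv(\bot)&=\emptyset & \inv(\top^-)&=\emptyset\\
\inv(P\lor Q)&=\inv(P)\cup\inv(Q) & \inv(N\land^-M)&=\inv(N)\cup\inv(M)\\
\inv(P\otimes_\circ Q)&=\inv(P)\circ\inv(Q) &
 \inv(P\supset_\circ N)&=\inv(P)\cdot_\circ\inv(N)\\
\inv(1_\circ)&=\{\eo\}
\end{align*}
For a positive bunch $\Gamma$, we define $\inv(\Gamma)$ by reading $\Gamma$ as a
positive formula.
\end{definition}

\subsection{Focused Calculi}\label{sec:calculi}

\begin{definition}[Systems $\sbi$ and $\abi$]
The \emph{structural} system $\sbi$ and the \emph{absorbed} system $\abi$ each
consist of the common rules of Figure~\ref{fig:foc} and the rules listed there
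under their name.
\end{definition}

\begin{figure}[tp]
\fbox{\begin{minipage}{.96\linewidth}\centering\small
\textbf{Common Rules}\\[1.5ex]
$\infer[\rn{Inv}\ (\Gamma\seq N\text{ not neutral})]{\Gamma\seq N}
  {\cC\{\Delta\}\seq R\ \text{ for all }\Delta\in\inv(\Gamma),\
   (\cC,R)\in\inv(N)}$\\[1.5ex]
$\infer[\rr\up]{\Gamma\seq\up P}{\Gamma\seq\foc P}\qquad
 \infer[\rr\dn]{\Gamma\seq\foc{\dn N}}{\Gamma\seq N}\qquad
 \infer[\lr\up]{\cC\{\foc{\up P}\}\seq R}{\cC\{P\}\seq R}$\\[1.5ex]
$\infer[\rr\lor]{\Gamma\seq\foc{P_1\lor P_2}}{\Gamma\seq\foc{P_i}}\qquad
 \infer[\lr{\land^-}]{\cC\{\foc{N_1\land^-N_2}\}\seq R}
   {\cC\{\foc{N_i}\}\seq R}$\\[3ex]
\textbf{System $\sbi$}\\[1.5ex]
$\infer[\rn{Ax}^+]{A^+\seq\foc{A^+}}{}\qquad
 \infer[\rn{Ax}^-]{\foc{A^-}\seq A^-}{}\qquad
 \infer[\rr 1]{\eo\seq\foc{1_\circ}}{}$\\[1.5ex]
$\infer[\rr\otimes]{\Gamma\circ\Delta\seq\foc{P\otimes_\circ Q}}
   {\Gamma\seq\foc P&\Delta\seq\foc Q}\qquad
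 \infer[\lr\supset]{\cC\{\foc{P\supset_\circ N}\circ\Delta\}\seq R}
   {\Delta\seq\foc P&\cC\{\foc N\}\seq R}$\\[1.5ex]
$\infer[\lr\dn]{\cC\{\dn N\}\seq R}{\cC\{\foc N\}\seq R}\qquad
 \infer[\rn S\ (\Gamma\preceq\Gamma')]{\Gamma\seq R}{\Gamma'\seq R}$\\[3ex]
\textbf{System $\abi$}\\[1.5ex]
$\infer[\rn{Ax}^+\ (A^+\in\surf(\Gamma))]{\Gamma\seq\foc{A^+}}{}\qquad
 \infer[\rn{Ax}^-]{\foc{A^-};\Delta\seq A^-}{}$\\[1.5ex]
$\infer[\rr{\mtop}\ (\ex\in\surf(\Gamma))]{\Gamma\seq\foc{\mtop}}{}\qquad
 \infer[\rr{\top^+}]{\Gamma\seq\foc{\top^+}}{}$\\[1.5ex]
$\infer[\rr{\land^+}]{\Gamma\seq\foc{P\land^+Q}}
   {\Gamma\seq\foc P&\Gamma\seq\foc Q}\qquad
 \infer[\rr{*}\ (\Gamma\splits\Delta_1|\Delta_2)]{\Gamma\seq\foc{P*Q}}
   {\Delta_1\seq\foc P&\Delta_2\seq\foc Q}$\\[1.5ex]
$\infer[\lr\to]{\cC\{\foc{P\to N};\Delta\}\seq R}
   {\Delta\seq\foc P&\cC\{\foc N;\Delta\}\seq R}$\\[1.5ex]
$\infer[\lr\wand]{\cC\{(\foc{P\wand N};\Delta),\Delta'\}\seq R}
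   {\Delta'\seq\foc P&\cC\{\foc N\}\seq R}\qquad
 \infer[\wandz]{\cC\{\foc{P\wand N}\}\seq R}
   {\ex\seq\foc P&\cC\{\foc N\}\seq R}$\\[1.5ex]
$\infer[\lr\dn\ (\cC{[\Delta]}\text{ a view of }\Gamma,\ \dn N\in\surf(\Delta))]
   {\Gamma\seq R}{\cC\{\foc N;\Delta\}\seq R}$
\end{minipage}}
\caption{Systems $\sbi$ and $\abi$. All bunch and frame variables are neutral,
except for $\Gamma$ in $\rn{Inv}$.}\label{fig:foc}
\end{figure}

The identity axioms of both systems are atomic. System $\abi$ has no rule of
weakening, contraction, or exchange. By Lemma~\ref{lem:view}(1), each sequent is
the conclusion of finitely many of its rule instances, and they can be computed.

We call $\rr\up$ and $\lr\dn$ \emph{decisions}. The \emph{depth} of a proof is
the greatest number of decisions on a branch, and $\vdash^d$ denotes provability
with depth at most $d$. In either system,
\begin{equation}\label{eq:inv}
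\vdash^d\Gamma\seq N\quad\text{iff}\quad\vdash^d\cC\{\Delta\}\seq R
\ \text{ for all }\Delta\in\inv(\Gamma),\ (\cC,R)\in\inv(N).
\end{equation}
Indeed, if $\Gamma\seq N$ is neutral then it is the only sequent on the right,
and otherwise $\rn{Inv}$ is the only rule that concludes it. In both cases a
proof of $\Gamma\seq N$ contains proofs of the sequents on the right.

\begin{example}
Let $A$ and $B$ be positive, and put $L=\dn(A\wand\up B)$, $\Gamma=(L,A)$, and
$R=\up(B\land^+(\top^+*A))$. A proof of $\Gamma\seq R$ uses all of $\Gamma$
twice. There is a proper split $\Gamma\splits\Delta_1|\Delta_2$ with
$\Delta_1=(L,\ex)$ and $\Delta_2=(\ex,A)$, and the corresponding view supplies
the second copy:
\[
\infer[\lr\dn]{\Gamma\seq R}{
 \infer[\lr\wand]{((\foc{A\wand\up B};\Delta_1),\Delta_2);\Gamma\seq R}{
  \infer[\rn{Ax}^+]{\Delta_2\seq\foc A}{}
  &
  \infer[\lr\up]{\foc{\up B};\Gamma\seq R}{B;\Gamma\seq R}}}
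\]
One focused phase on the right closes the remaining branch, because
$B\in\surf(B;\Gamma)$ and $(B;\Gamma)\splits\Delta_1|\Delta_2$.
\end{example}

\begin{lemma}[Soundness of $\sbi$]\label{lem:sound}
If $\vdash_{\sbi}\Gamma\seq N$, then $\floor\Gamma\seq\floor N$ has a cut-free
$\lbi$-proof.
\end{lemma}
\begin{proof}
Depolarise the proof and erase the focus brackets. The shift rules become
repetitions, and $\rn S$ becomes a sequence of structural rules. The rule
$\rn{Inv}$ unfolds, clause by clause, into left rules for the positive
connectives and right rules for the negative ones, with structural rules added
for $\land^-$ and $\top^-$. The other rules become rules of $\lbi$.
\qed\end{proof}

\subsection{Completeness of $\sbi$}\label{sec:sbi}

Here $\vdash$ means provability in $\sbi$. A neutral bunch $\Gamma$
\emph{passes} the test $(\cC,R)$ if $\vdash\cC\{\Gamma\}\seq R$. Let $T^\perp$
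be the set of neutral bunches that pass every test in $T$, and $X^\perp$ the set
of tests passed by every bunch in $X$. This is a Galois connection, so
$\cl(X)=X^{\perp\perp}$ is a closure operator whose closed sets are those of the
form $T^\perp$. By the rule $\rn S$, closed sets are downward closed under
$\preceq$ among neutral bunches. Put
\[
X\supset_\circ Y=\{\Gamma\text{ neutral}:\{\Gamma\}\circ X\subseteq Y\}.
\]
Unfolding the definitions gives
\begin{equation}\label{eq:res}
X\supset_\circ T^\perp=(X\cdot_\circ T)^\perp .
\end{equation}
So $X\supset_\circ Z$ is closed whenever $Z$ is. Consequently, for closed $Z$,
the inclusion $X\circ Y\subseteq Z$ implies $\cl(X)\circ Y\subseteq Z$. The same
holds in the second argument, as $Z$ is invariant under $\equiv$. Hence
\begin{equation}\label{eq:nuc}
\cl(X)\circ\cl(Y)\subseteq\cl(X\circ Y),\qquad
(X\supset_\circ Z)=(\cl(X)\supset_\circ Z)\ \text{ for closed }Z.
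\end{equation}

\begin{lemma}[Focused Model]\label{lem:model}
The closed sets, ordered by inclusion, form a BI-algebra with implications
$\supset_\circ$ and with
\[
X\otimes_\circ Y=\cl(X\circ Y),\quad 1_\circ=\cl\{\eo\},\quad
X\lor Y=\cl(X\cup Y),\quad\bot=\cl(\emptyset).
\]
\end{lemma}
\begin{proof}
The closed sets form a complete lattice with the stated join and least element,
and with intersection as meet. By \eqref{eq:nuc} and invariance under $\equiv$,
each $(\otimes_\circ,1_\circ)$ is a commutative monoid. For closed sets,
$X\otimes_\circ Y\subseteq Z$ iff $X\circ Y\subseteq Z$ iff
$X\subseteq(Y\supset_\circ Z)$. It remains to identify the additive monoid.
Since $(\Gamma;\Delta)$ is below $\Gamma$ and $\Delta$, we have
$\cl(X;Y)\subseteq X\cap Y$. The reverse inclusion follows from
$\Gamma\preceq(\Gamma;\Gamma)$. Finally, $\cl\{\ea\}$ is the greatest element
because $\Gamma\preceq\ea$.
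\qed\end{proof}

Interpret the letters according to their polarity,
\[
\sem{A^+}=\cl\{A^+\},\qquad\sem{A^-}=\{(\hole,A^-)\}^\perp,
\]
and give each polarised formula the value of its depolarisation. Let
\[
\fc(P)=\{\Gamma:{}\vdash\Gamma\seq\foc P\},\qquad
\fc(N)=\{(\cC,R):{}\vdash\cC\{\foc N\}\seq R\}.
\]
The next lemma places the value of a formula between its behaviour under
inversion and its behaviour under focus. The closure in $\cl(\fc(P))$ is what
makes the axiom $\rn P$ of~\cite{GM21} unnecessary: a bunch such as $\dn\up P$
need not prove $\foc P$, as long as it passes every test passed by the bunches
that do.

\begin{lemma}[Polarised Adequacy]\label{lem:adequacy}
For all $P$ and $N$,
\[
\inv(P)\subseteq\sem P\subseteq\cl(\fc(P))\qquad\text{and}\qquad
\fc(N)^\perp\subseteq\sem N\subseteq\inv(N)^\perp .
\]
\end{lemma}
\begin{proof}
We use simultaneous induction on $P$ and $N$.

\textbf{Letters and units.} If $P$ is $A^+$, $1_\circ$, or $\bot$, then
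$\sem P=\cl(\inv(P))$ and $\inv(P)\subseteq\fc(P)$. If $N$ is $A^-$ or $\top^-$,
then $\sem N=\inv(N)^\perp$ and $\inv(N)\subseteq\fc(N)$.

\textbf{Case $P\lor Q$.} The first inclusion is immediate. The second follows
from $\fc(P)\cup\fc(Q)\subseteq\fc(P\lor Q)$, which holds by $\rr\lor$.

\textbf{Case $N\land^-M$.} By $\lr{\land^-}$ we have
$\fc(N)\cup\fc(M)\subseteq\fc(N\land^-M)$, so
\[
\fc(N\land^-M)^\perp\subseteq\fc(N)^\perp\cap\fc(M)^\perp
\subseteq\sem N\cap\sem M\subseteq(\inv(N)\cup\inv(M))^\perp .
\]

\textbf{Case $P\otimes_\circ Q$.} By \eqref{eq:nuc} and $\rr\otimes$,
\[
\inv(P)\circ\inv(Q)\subseteq\cl(\sem P\circ\sem Q)
\subseteq\cl(\fc(P)\circ\fc(Q))\subseteq\cl(\fc(P\otimes_\circ Q)).
\]

\textbf{Case $P\supset_\circ N$.} By $\lr\supset$ we have
$\fc(P)\cdot_\circ\fc(N)\subseteq\fc(P\supset_\circ N)$. Using \eqref{eq:res}
and \eqref{eq:nuc},
\begin{align*}
\fc(P\supset_\circ N)^\perp
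&\subseteq\bigl(\cl(\fc(P))\supset_\circ\fc(N)^\perp\bigr)
 \subseteq\bigl(\sem P\supset_\circ\sem N\bigr)\\
&\subseteq\bigl(\inv(P)\supset_\circ\inv(N)^\perp\bigr)
 =\inv(P\supset_\circ N)^\perp .
\end{align*}

\textbf{Case $\dn N$.} By $\lr\dn$, the bunch $\dn N$ lies in
$\fc(N)^\perp\subseteq\sem N$. By \eqref{eq:inv} and $\rr\dn$, we have
$\sem N\subseteq\inv(N)^\perp\subseteq\fc(\dn N)$.

\textbf{Case $\up P$.} By \eqref{eq:inv} and $\lr\up$, we have
$\inv(P)^\perp\subseteq\fc(\up P)$. Hence
$\fc(\up P)^\perp\subseteq\cl(\inv(P))\subseteq\sem P$. By $\rr\up$, the closed
set $\{(\hole,\up P)\}^\perp$ contains $\fc(P)$, and so contains $\sem P$.
\qed\end{proof}

\begin{theorem}[Completeness of $\sbi$]\label{thm:sbi}
For every unfocused sequent $\Gamma\seq N$, if
$\vdash_{\lbi}\floor\Gamma\seq\floor N$ then $\vdash_{\sbi}\Gamma\seq N$.
\end{theorem}
\begin{proof}
Read $\Gamma$ as a positive formula. Lemmas~\ref{lem:alg}, \ref{lem:model},
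and~\ref{lem:adequacy} give
$\inv(\Gamma)\subseteq\sem\Gamma\subseteq\sem N\subseteq\inv(N)^\perp$. Now
apply~\eqref{eq:inv}.
\qed\end{proof}

This answers the question of~\cite{GM21}. The next corollary and remark restate
the answer for the calculus $\fbi$ of that paper, whose contexts are nested
multisets representing bunches modulo $\equiv$. They are not used later.

\begin{corollary}[Elimination of $\rn P$ and $\rn N$]\label{cor:fbi}
The calculus $\fbi$ without $\rn P$ and $\rn N$, and with weakening on neutral
sequents, proves every unfocused sequent whose depolarisation is provable in
$\lbi$.
\end{corollary}
\begin{proof}
We translate $\sbi$-proofs by induction. The rule $\rn{Inv}$ unfolds into the
unfocused rules of $\fbi$, and $\rn S$ into weakenings and contractions on
neutral sequents. The other rules are instances of rules of $\fbi$, except that
the rule $\lr\to$ of $\fbi$ keeps $\Delta$ beside the focus in its right
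premiss. We therefore strengthen the claim for $\cC\{\foc N\}\seq R$, and prove
$\cC\{\foc N;\Lambda\}\seq R$ for every neutral $\Lambda$. The rules $\rn{Ax}^-$
and $\lr\wand$ of $\fbi$ discard $\Lambda$, and $\lr\to$ and $\lr{\land^-}$ pass
it upward. After $\lr\up$ and the unfocused phase, it is removed by weakening.
\qed\end{proof}

\begin{remark}\label{rem:weakening}
The added weakening is needed, even in the presence of $\rn P$ and $\rn N$. Take
$\Gamma_0$ from Example~\ref{ex:deep}, with positive letters. The sequent
$\Gamma_0\seq\up(A_1*(A_2*A_3))$ depolarises to a provable one. In $\fbi$ as
printed, a proof of it would consist, from the root, of contractions, $\rr\up$,
and $\rr{*}$, with $\rn{Ax}^+$ on the left premiss. The last two rules require a
context equivalent to $(((A_1;\Delta),\Delta');\Delta'')$, in which some
occurrence of $A_1$ lies inside at most one multiplicative multiset. But in
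$\Gamma_0$ it lies inside two, and contraction never lowers this number. So
weakening is not admissible in $\fbi$ as printed. Our proofs do not depend on
any result of~\cite{GM21}.
\end{remark}

The model also accommodates further structural rules. Let $B_0,\dots,B_m$ be
bunches whose leaves are units or variables among $x_1,\dots,x_n$, with each
variable occurring exactly once in $B_0$. The associated \emph{simple structural
rule} (cf.~\cite{GJ17,Frumin22}) infers $\Gamma(B_0(\bar\Delta))\seq\chi$ from
the premisses $\Gamma(B_j(\bar\Delta))\seq\chi$, $1\le j\le m$, for any tuple
$\bar\Delta$ of bunches. Weakening and contraction for the comma are examples.

\begin{corollary}[Structural Extensions]\label{cor:ext}
Lemma~\ref{lem:sound} and Theorem~\ref{thm:sbi} remain true if any set of simple
structural rules is added to $\lbi$, and their instances on neutral sequents are
added to $\sbi$.
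\end{corollary}
\begin{proof}
Soundness is as before. Build the model from the extended system.
Lemmas~\ref{lem:model} and~\ref{lem:adequacy} are unchanged, so we need only
check that the model validates each new rule. Let $\bar X$ be closed sets. Since
each variable occurs once in $B_0$, \eqref{eq:nuc} shows that the value
$B_0(\bar X)$ is the closure of $\{B_0(\bar\Delta):\Delta_i\in X_i\}$. By the
rule, $B_0(\bar\Delta)$ passes every test passed by all of
$B_1(\bar\Delta),\dots,B_m(\bar\Delta)$. Also $B_j(\bar\Delta)\in B_j(\bar X)$.
Hence $B_0(\bar X)\subseteq\bigvee_{j\ge1}B_j(\bar X)$. This validates the rule,
as $\land$ and $*$ distribute over finite joins.
\qed\end{proof}

\subsection{Completeness of $\abi$}\label{sec:abi}

We return to BI itself and translate between the two systems. Neither
translation increases depth, which will justify the loop check of
Section~\ref{sec:term}.

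\begin{lemma}[Absorption]\label{lem:absorb}
Let $\Gamma$ and $\Gamma'$ be neutral.
\begin{enumerate}
\item If $\vdash^d_{\sbi}\Gamma'\seq R$ and $\Gamma\preceq\Gamma'$, then
 $\vdash^d_{\abi}\Gamma\seq R$.
\item If $\vdash^d_{\sbi}\Gamma'\seq\foc P$ and $\Gamma\preceq\Gamma'$, then
 $\vdash^d_{\abi}\Gamma\seq\foc P$.
\item If $\vdash^d_{\sbi}\cD\{\foc N\}\seq R$ and $\Gamma\preceq\cD\{\Lambda\}$,
 then $\vdash^d_{\abi}\cC\{\foc N;\Delta\}\seq R$ for some view $\cC[\Delta]$ of
 $\Gamma$ with $\Delta\preceq\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on the size of the $\sbi$-proof, for all $\Gamma$
and $\Lambda$. A decision is produced only when a decision is translated, which
gives the bound on depth.

(1) If the last rule is $\rn S$, use transitivity of $\preceq$. If it is
$\rr\up$, use (2). If it is $\lr\dn$, then $\Gamma'=\cD\{\dn N\}$, and we use
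(3) with $\Lambda=\dn N$. The resulting view has $\dn N\in\surf(\Delta)$ by
Lemma~\ref{lem:dec}(1), so the rule $\lr\dn$ of $\abi$ applies.

(2) For $A^+$ and $\mtop$ use Lemma~\ref{lem:dec}(1); the case of $\top^+$ is
immediate. For $\lor$ and $\land^+$, the bunch $\Gamma$ is below the context of
each premiss. For $*$, Lemma~\ref{lem:dec}(2) gives a split of $\Gamma$ whose
components are below the contexts of the premisses. For $\dn N$, the proof
contains smaller proofs of $\cC\{\Gamma'\}\seq R$ for all $(\cC,R)\in\inv(N)$.
Then (1) gives $\cC\{\Gamma\}\seq R$, and we conclude by \eqref{eq:inv} and
$\rr\dn$.

(3) For $\rn{Ax}^-$ we have $\cD=\hole$, and we take the view $\hole[\Gamma]$.
For $\lr{\land^-}$ we keep the view obtained for the premiss.

For $\lr\up$, with $N=\up P$, the proof contains smaller proofs of
$\cD\{\Theta\}\seq R$ for all $\Theta\in\inv(P)$. Take the view given by
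Lemma~\ref{lem:view}(2). Then (1) gives $\cC\{\Theta;\Delta\}\seq R$ for all
these $\Theta$, and we conclude by \eqref{eq:inv} and $\lr\up$.

For $\lr\supset$, we have $N=P\supset_\circ M$ and
$\cD=\cD'\{\hole\circ\Lambda'\}$, and the premisses are $\Lambda'\seq\foc P$ and
$\cD'\{\foc M\}\seq R$. Since $\Gamma\preceq\cD'\{\Lambda\circ\Lambda'\}$, the
induction hypothesis gives a view $\cC[\Delta]$ of $\Gamma$ with
\[
\Delta\preceq\Lambda\circ\Lambda'\qquad\text{and}\qquad
\vdash^d_{\abi}\cC\{\foc M;\Delta\}\seq R .
\]
If $\circ$ is the semicolon, then $\Delta\preceq\Lambda$, and (2) gives
$\Delta\seq\foc P$. We apply $\lr\to$ and keep the view. If $\circ$ is the
comma, choose a split $\Delta\splits\Delta_1|\Delta_2$ with
$\Delta_1\preceq\Lambda$ and $\Delta_2\preceq\Lambda'$. If it is improper, then
$\Delta\preceq\Lambda$ and $\ex\preceq\Lambda'$, so (2) gives $\ex\seq\foc P$.
We apply $\wandz$ and keep the view. If it is proper, (2) gives
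$\Delta_2\seq\foc P$, and we infer
\[
\infer[\lr\wand]{\cC\{((\foc{P\wand M};\Delta_1),\Delta_2);\Delta\}\seq R}
 {\Delta_2\seq\foc P&\cC\{\foc M;\Delta\}\seq R}
\]
This is the required sequent for the view $\cC_1[\Delta_1]$ of (v2).
\qed\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
The following hold for every $d$.
\begin{enumerate}
\item If $\vdash^d_{\abi}\Gamma\seq N$, then $\vdash^d_{\sbi}\Gamma\seq N$.
\item If $\vdash^d_{\abi}\Gamma\seq\foc P$, then
 $\vdash^d_{\sbi}\Lambda\seq\foc P$ for some neutral $\Lambda\succeq\Gamma$.
\item If $\vdash^d_{\abi}\cC\{\foc N\}\seq R$, then
 $\vdash^d_{\sbi}\cD\{\foc N\}\seq R$ for some neutral frame $\cD$ such that
 $\cC\{\Theta\}\preceq\cD\{\Theta\}$ for all $\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on the $\abi$-proof, in the notation of
Figure~\ref{fig:foc}.

(1) The rule $\rn{Inv}$ is common to both systems. For $\rr\up$ use (2),
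$\rr\up$, and $\rn S$. For $\lr\dn$, apply (3) to the premiss to obtain $\cD$.
Lemmas~\ref{lem:view}(1) and~\ref{lem:dec}(1) give
$\Gamma\preceq\cC\{\Delta\}\preceq\cC\{\dn N;\Delta\}\preceq\cD\{\dn N\}$, so we
conclude by $\lr\dn$ and $\rn S$.

(2) For $\rn{Ax}^+$, $\rr{\mtop}$, and $\rr{\top^+}$, take $\Lambda$ to be
$A^+$, $\ex$, and $\ea$ respectively. For $\rr{\land^+}$ and $\rr{*}$, combine
the two bunches obtained for the premisses by $\rr\otimes$. For $\rr\lor$ keep
the bunch obtained for the premiss. For $\rr\dn$ take $\Lambda=\Gamma$ and
use~(1).

(3) For $\rn{Ax}^-$ take $\cD=\hole$. For $\lr\up$ take $\cD=\cC$ and use (1).
For $\lr{\land^-}$ keep the frame obtained for the premiss. For the three
implication rules, the premisses yield a bunch $\Lambda$ and a frame $\cD'$. We
apply $\lr\supset$ and take $\cD=\cD'\{\hole\circ\Lambda\}$. The required
inequalities are
\begin{align*}
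\cC\{\Theta;\Delta\}&\preceq\cC\{(\Theta;\Lambda);\Delta\}
 \preceq\cD'\{\Theta;\Lambda\}&&\text{for }\lr\to,\\
\cC\{(\Theta;\Delta),\Delta'\}&\preceq\cC\{\Theta,\Lambda\}
 \preceq\cD'\{\Theta,\Lambda\}&&\text{for }\lr\wand,\\
\cC\{\Theta\}&\preceq\cC\{\Theta,\Lambda\}
 \preceq\cD'\{\Theta,\Lambda\}&&\text{for }\wandz,
\end{align*}
and they hold because $\Lambda$ is above $\Delta$, $\Delta'$, and $\ex$
respectively.
\qed\end{proof}

\begin{theorem}[Soundness and Completeness of $\abi$]\label{thm:abi}
For every unfocused sequent $\Gamma\seq N$, we have
$\vdash_{\lbi}\floor\Gamma\seq\floor N$ if and only if
$\vdash_{\abi}\Gamma\seq N$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound} and Theorem~\ref{thm:sbi}, this holds for $\sbi$. By
\eqref{eq:inv} and Lemmas~\ref{lem:absorb}(1) and~\ref{lem:expand}(1), the two
systems prove the same unfocused sequents.
\qed\end{proof}

Since the polarisation is arbitrary, the focusing principle holds for BI in
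full. Since $\lbi$ includes $\rn{cut}$, both cut and general identity are
admissible for unfocused sequents of $\abi$.

\section{The Limits of Proof-search}\label{sec:limits}

\subsection{Termination}\label{sec:term}

\begin{definition}[Search Tree]
A \emph{path} from $S_0$ is a sequence of sequents $S_0,S_1,\dots$ in which each
$S_{i+1}$ is a premiss of a rule instance of $\abi$ with conclusion $S_i$. It is
\emph{redundant} if a neutral sequent $\Gamma\seq R$ is followed, at some later
point, by a neutral sequent $\Gamma'\seq R$ with $\Gamma\preceq\Gamma'$. The
\emph{search tree} of $S_0$ consists of the finite paths from $S_0$ that are not
redundant.
\end{definition}

The search tree is finitely branching, and is computable by
Lemma~\ref{lem:dec}(4).

\begin{lemma}[Loop Check]\label{lem:loop}
Every unfocused sequent provable in $\abi$ has a proof with no redundant branch.
\end{lemma}
\begin{proof}
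By \eqref{eq:inv} it suffices to treat neutral sequents. Let $d(S)$ be the least
depth of an $\abi$-proof of $S$. A neutral sequent can only be concluded by a
decision. So in a proof of least depth of a neutral $S$, the nearest neutral
sequents $S'$ above the root satisfy $d(S')<d(S)$. Replacing their proofs by
induction on $d$, we obtain a proof in which $d$ strictly decreases along the
neutral sequents of each branch. By Lemmas~\ref{lem:expand}(1)
and~\ref{lem:absorb}(1), $\Gamma\preceq\Gamma'$ implies
$d(\Gamma\seq R)\le d(\Gamma'\seq R)$. Hence no branch is redundant.
\qed\end{proof}

Exhaustive search therefore decides every sequent whose search tree is finite.
To bound the tree we use a weight that adds across commas and takes maxima
across semicolons. Measures of this kind go back to Giambrone's decision
procedures for contraction-free relevant logics~\cite{Giambrone85}.

\begin{definition}[Weight]
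The weight $w$ of a polarised formula, in focus or not, is its number of
occurrences of letters and constants. For bunches,
\begin{gather*}
w(\ex)=0\qquad w(\ea)=1\\
w(\Gamma,\Delta)=w(\Gamma)+w(\Delta)\qquad
w(\Gamma;\Delta)=\max\{w(\Gamma),w(\Delta)\}
\end{gather*}
For a sequent $S$, let $w_+(S)$ be the sum, and $w_{\max}(S)$ the maximum, of
the weights of its two sides.
\end{definition}

Weight is not invariant under $\equiv$, since $(\ex;\ea)\equiv\ex$. This causes
no difficulty, because $\abi$ has no rule $\rn E$.

\begin{lemma}[Finiteness]\label{lem:finite}
For a finite set $F$ of formulas and $n\ge0$, the set $\mathbb B_n$ of bunches
over $F$ of weight at most $n$ is finite modulo $\simeq$.
\end{lemma}
\begin{proof}
We use induction on $n$. A bunch of weight $0$ has only $\ex$ at its leaves, and
so is $\simeq\ex$. Let $n\ge1$. We claim that each $\Gamma\in\mathbb B_n$ is
$\simeq$ to a combination, by semicolons, of members of
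\[
F\cup\{\ea,\ex\}\cup\{(\Delta_1,\Delta_2):\Delta_1,\Delta_2\in\mathbb B_{n-1}\}.
\]
This follows by induction on $\Gamma$. Indeed, if $\Gamma=(\Delta_1,\Delta_2)$,
then either both components lie in $\mathbb B_{n-1}$, or one has weight $0$ and
$\Gamma$ is $\simeq$ to the other. The displayed set is finite modulo $\simeq$,
and the semicolon is a meet, so there are finitely many such combinations.
\qed\end{proof}

Each occurrence of a subformula in a sequent has a \emph{side}. Formulas of the
context are on the left, and the consequent is on the right. The side changes on
entering the first argument of an implication, and nowhere else. Each formula in
a premiss of an $\abi$-rule is a subformula of the conclusion on the same side.

\begin{theorem}[Termination]\label{thm:term}
Let $S$ be an unfocused sequent in which $\to$ does not occur on the left, or in
which $\wand$ does not occur on the right. Then the search tree of $S$ is
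finite.
\end{theorem}
\begin{proof}
Weight is monotone in each sub-bunch, and no sub-bunch is heavier than the
whole. Induction on the respective definitions gives:
\begin{itemize}
\item if $\Gamma\splits\Delta_1|\Delta_2$, then
 $w(\Delta_1)+w(\Delta_2)\le w(\Gamma)$;
\item hence, if $\cC[\Delta]$ is a view of $\Gamma$, then
 $w(\cC\{\Delta\})=w(\Gamma)$;
\item if $\Delta\in\inv(\Gamma)$, then $w(\Delta)\le w(\Gamma)$.
\end{itemize}
In $\lr\dn$ the formula $\dn N$ is a leaf of $\Delta$, so
$w(\cC\{\foc N;\Delta\})=w(\cC\{\Delta\})=w(\Gamma)$. It follows that neither
side of a sequent gains weight in passing from a conclusion to a premiss, except
possibly in three cases.
\begin{enumerate}
\item \emph{The left premiss of $\lr\wand$ or $\wandz$.} The sum of its two
 weights is at most the weight of the context of the conclusion. So neither
 $w_+$ nor $w_{\max}$ increases.
\item \emph{The left premiss of $\lr\to$.} Each of its two weights is at most
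 the weight of the context of the conclusion. So $w_{\max}$ does not increase.
\item \emph{A premiss of $\rn{Inv}$.} It has the form
 $(\cdots(\Delta\circ_1\Theta_1)\cdots)\circ_k\Theta_k\seq R$, where
 $w(\Delta)\le w(\Gamma)$ and, by induction on $N$,
 $w(\Theta_1)+\dots+w(\Theta_k)+w(R)\le w(N)$. So $w_+$ does not increase. If
 $\wand$ does not occur on the right, then every $\circ_i$ is a semicolon, and
 $w_{\max}$ does not increase either.
\end{enumerate}
If $\to$ does not occur on the left, the second case never arises and $w_+$
never increases. If $\wand$ does not occur on the right, $w_{\max}$ never
increases. Either way, all contexts on paths from $S$ have weight at most
$w_+(S)$, and all formulas are subformulas of $S$. By Lemma~\ref{lem:finite}, a
path that is not redundant has finitely many neutral sequents. It has no
infinite stretch without one, because the formula in focus shrinks at each step
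and the premisses of $\rn{Inv}$ are neutral. By K\"onig's lemma the search tree
is finite.
\qed\end{proof}

\subsection{Undecidability}\label{sec:undec}

The measure $w_+$ fails only at $\to$ on the left, and $w_{\max}$ only at
$\wand$ on the right. We now show that the two implications together can
simulate any computation.

\begin{definition}[Two-counter Machine]
A machine $\mathcal M$ has two counters with values in $\mathbb N$ and a finite
set of states, including an initial state $q_0$ and a halting state $h$. Each
state $q\ne h$ has one instruction, of one of two forms, where $i\in\{1,2\}$:
\begin{itemize}
\item $\rn{inc}(i,q')$: increment counter $i$ and go to $q'$;
\item $\rn{dec}(i,q',q'')$: if counter $i$ is zero go to $q'$, and otherwise
 decrement it and go to $q''$.
\end{itemize}
The machine \emph{halts} if it reaches $h$ when started in $q_0$ with both
counters zero.
\end{definition}

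Whether a given machine halts is undecidable, indeed
$\Sigma^0_1$-complete~\cite{Minsky67}. Our encoding borrows three ideas. Zero is
tested on a separate branch of the proof, as in~\cite{LMSS92}. Faithfulness is
proved with a model made of counter values, as in~\cite{Lafont96,LG13}. The
formula $\top\wand\theta$ acts as a necessity modality~\cite{GL06}, which keeps
$\theta$ available as the context grows. What we add is an encoding that needs
only implications, and then only one letter.

Take a letter for each state, and further letters $a_1,a_2,z,z_1,z_2$.
Implications associate to the right. For letters $s$ and $t$, put
\[
\delta_i(s,t)=\bigl((s\wand a_i\wand t)\wand t\bigr)\to t .
\]
This formula will do the work of $(s*a_i)\to t$.

\begin{definition}[Encoding]
The \emph{clauses} $\theta_1,\dots,\theta_m$ of $\mathcal M$ are
\begin{align*}
&z\to z_i,\quad\delta_{3-i}(z_i,z_i),\quad z\to h,\quad\delta_i(h,h)
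 &&\text{for }i=1,2;\\
&h\to(a_i\wand q')\to q&&\text{if $q$ has }\rn{inc}(i,q');\\
&z_i\to q'\to q,\quad\delta_i(q'',q)&&\text{if $q$ has }\rn{dec}(i,q',q'').
\end{align*}
With $\tau=z\to z$, let
$\varphi_{\mathcal M}=(\tau\wand\theta_1)\to\cdots\to(\tau\wand\theta_m)\to
z\to q_0$.
\end{definition}

Let $e_1,e_2$ be the unit vectors of $\mathbb Z^2$.

\begin{lemma}[Simulation]\label{lem:sim}
If $\mathcal M$ halts, then $\vdash_{\lbi}\ea\seq\varphi_{\mathcal M}$.
\end{lemma}
\begin{proof}
Let $\Theta=(\tau\wand\theta_1);\cdots;(\tau\wand\theta_m);z$. For
$v\in\mathbb N^2$, let $\Lambda_v$ consist of $v_1$ copies of $a_1$ and $v_2$
copies of $a_2$ joined by commas, with $\Lambda_0=\ex$. Write $v\Vdash\psi$ if
$\Theta,\Lambda_v\seq\psi$ is provable in $\lbi$.

By weakening, $0\Vdash z$. Since $\Lambda_v\seq\tau$ is provable, weakening and
the left rule for $\wand$ give $v\Vdash\theta_j$ for all $v$ and $j$. By cut and
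contraction, $v\Vdash\psi\to\chi$ and $v\Vdash\psi$ imply $v\Vdash\chi$.
Moreover:
\begin{enumerate}
\item[(a)] if $v+e_i\Vdash s$, then $v\Vdash a_i\wand s$;
\item[(b)] if $v\Vdash s$ and $\delta_i(s,t)$ is a clause, then
 $v+e_i\Vdash t$.
\end{enumerate}
Here (a) is the right rule for $\wand$. For (b), two uses of the left rule prove
$\Theta,\Lambda_v,a_i,(s\wand a_i\wand t)\seq t$. So
$v+e_i\Vdash(s\wand a_i\wand t)\wand t$, and the clause applies.

By (b) and the first line of clauses, $v\Vdash h$ for all $v$, and
$v\Vdash z_i$ whenever $v_i=0$. We claim that $v\Vdash q$ whenever the machine
reaches $h$ from state $q$ with counters $v$. We use induction on the length of
the run, the case $q=h$ being done. If the first step is an increment, use (a),
$v\Vdash h$, and the clause of $q$. If it is a successful zero test, use
$v\Vdash z_i$ and the clause $z_i\to q'\to q$. If it is a decrement, use (b).
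Thus $0\Vdash q_0$, and the right rule for $\to$ finishes the proof.
\qed\end{proof}

The subsets of $\mathbb Z^3$ form a BI-algebra $\mathcal Z$, with the Boolean
operations and
\[
X*Y=X+Y,\qquad\mtop=\{0\},\qquad X\wand Y=\{g:g+X\subseteq Y\}.
\]
The first two coordinates hold the counters. The third is used only to reduce
the number of letters. For each state $q$, let $X_q$ be the set of
$v\in\mathbb N^2$ such that the machine reaches $h$ from state $q$ with counters
$v$; in particular $X_h=\mathbb N^2$. Put $X_z=\{0\}$,
$X_{z_i}=\{v\in\mathbb N^2:v_i=0\}$, and $X_{a_i}=\{e_i\}$.

\begin{lemma}[Countermodel]\label{lem:counter}
Give each letter $s$ the value $X_s\times\{0\}$ in $\mathcal Z$. If $\mathcal M$
does not halt, then $0\notin\sem{\varphi_{\mathcal M}}$.
\end{lemma}
\begin{proof}
We check that every clause has value $\mathbb Z^3$. For each clause
$\delta_i(s,t)$ we have $X_s+e_i\subseteq X_t$. Hence
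$0\in\sem{s\wand a_i\wand t}$, and so
$\sem{(s\wand a_i\wand t)\wand t}\subseteq\sem t$. The other clauses express the
inclusions
\[
X_z\subseteq X_{z_i},\quad X_z\subseteq X_h,\quad
\mathbb N^2\cap(X_{q'}-e_i)\subseteq X_q,\quad X_{z_i}\cap X_{q'}\subseteq X_q,
\]
where $q$ has $\rn{inc}(i,q')$ in the third and $\rn{dec}(i,q',q'')$ in the
fourth. All of them hold by definition. So each $\tau\wand\theta_j$ has value
$\mathbb Z^3$, while $0\in\sem z$ and $0\notin\sem{q_0}$.
\qed\end{proof}

\begin{lemma}[One Letter]\label{lem:one}
Given $k\ge1$, one can compute formulas $\sigma_1,\dots,\sigma_k$, built from one
letter $p$ by $\to$ and $\wand$, with the following property. For all
$Y_1,\dots,Y_k\subseteq\mathbb Z^2$, some value of $p$ in $\mathcal Z$ gives
$\sem{\sigma_j}=Y_j\times\{0\}$ for every $j$.
\end{lemma}
\begin{proof}
Call $\mathbb Z^2\times\{\ell\}$ \emph{level} $\ell$, and let $u=(0,0,1)$. Give
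$p$ the value
\[
U=\{u\}\ \cup\ \bigcup_{j=0}^{k}\bigl(\mathbb Z^2\times\{2j\}\bigr)\ \cup\
\bigcup_{j=1}^{k}\bigl(Y_j\times\{2j+1\}\bigr).
\]
We define the required sets from $U$ by terms in $\to$ and $\wand$ that do not
depend on the $Y_j$.

First, $U\to U=\mathbb Z^3$ and $\mathbb Z^3\wand U=\emptyset$. So the
complement $X^c=X\to\emptyset$ is definable, and with it every Boolean
operation. Next, $U\wand U=\{0\}$. Indeed, suppose $g+U\subseteq U$. As $U$
meets a lowest and a highest level, $g$ lies in level $0$. Then $g+u$ is a point
of $U$ in level $1$, so $g=0$. We can now define negatives and sums:
\[
-X=(X\wand\{0\}^c)^c,\qquad X+Y=((-X)\wand Y^c)^c .
\]
The set $H=U\cap(-U)$ is level $0$. The set $V=U\setminus H$ lies in levels
$1,\dots,2k+1$, and meets levels $1,2,4,\dots,2k$. Every integer from $2$ to
$2k+1$ is a sum of two of the latter numbers. So $V+V+H$ contains levels
$2,\dots,2k+1$ and misses level $1$, which gives
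\[
\{u\}=V\setminus(V+V+H).
\]
By taking sums we define $\{(2j+1)u\}$. Finally,
$Y_j\times\{0\}=H\cap(\{(2j+1)u\}\wand U)$.
\qed\end{proof}

\begin{theorem}[Undecidability]\label{thm:undec}
Provability of $\ea\seq\varphi$ in $\lbi$ is $\Sigma^0_1$-complete for formulas
$\varphi$ built from one letter by $\to$ and $\wand$. The same holds for
$\ex\seq\varphi$.
\end{theorem}
\begin{proof}
Provability is recursively enumerable. Given $\mathcal M$, list the letters of
$\varphi_{\mathcal M}$ as $s_1,\dots,s_k$, and obtain $\psi$ by substituting
$\sigma_j$ for $s_j$. If $\mathcal M$ halts, then $\ea\seq\psi$ is provable by
Lemma~\ref{lem:sim} and substitution, and so is $\ex\seq\psi$ because
$\ex\preceq\ea$. If $\mathcal M$ does not halt, apply Lemma~\ref{lem:one} with
$Y_j=X_{s_j}$. By Lemma~\ref{lem:counter}, the resulting valuation has
$0\notin\sem\psi$. By Lemma~\ref{lem:alg}, neither sequent is provable.
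\qed\end{proof}

The proof applies to every extension of BI that is sound for $\mathcal Z$. In
particular, the one-letter implicational fragment of Boolean BI is undecidable.

\begin{theorem}[Classification of Fragments]\label{thm:class}
Let $K\subseteq\{\top,\bot,\mtop,\land,\lor,\to,*,\wand\}$, and call a sequent a
$K$-sequent if its formulas use only connectives from $K$. The following are
equivalent.
\begin{enumerate}
\item At least one of $\to$ and $\wand$ is not in $K$.
\item Every unfocused sequent that depolarises to a $K$-sequent has a finite
 search tree.
\item Provability of $K$-sequents is decidable.
\item Provability of $K$-sequents in one letter is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:term} shows that (1) implies (2). Theorem~\ref{thm:abi} and
Lemma~\ref{lem:loop} show that (2) implies (3), and (4) is a special case of
(3). By Theorem~\ref{thm:undec}, (4) implies (1).
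\qed\end{proof}

\section{Conclusion}\label{sec:conclusion}

Every polarisation of a provable sequent of BI has a focused proof with atomic
identity axioms and no structural rules. This removes the axioms $\rn P$ and
$\rn N$ of~\cite{GM21}, and replaces its contraction rule by a finite choice of
view at each left decision. The resulting search procedure decides every set of
connectives that any procedure can decide. When both implications are present,
provability at a given depth is still decidable, since $\abi$ is finitely
branching and each phase is finite. By Theorem~\ref{thm:undec}, however, the
depth needed has no computable bound.

We have not determined the complexity of the decidable fragments. The counting in
Lemma~\ref{lem:finite} takes a power set at each weight, so it gives only a
non-elementary upper bound, and we do not know whether this can be improved to
an elementary one. Corollary~\ref{cor:ext} gives focusing for simple structural
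extensions of BI, but leaves their structural rules explicit. Absorbing them
would need an analogue of Lemma~\ref{lem:dec} for each extension. Finally, a
practical prover should compute splits and views lazily, guided by the formula
in focus, and the proof of Lemma~\ref{lem:absorb} indicates which ones it needs.

\begin{thebibliography}{99}

\bibitem{AS19}
Abel, A., Sattler, C.: Normalization by evaluation for call-by-push-value and
polarized lambda calculus. In: PPDP 2019. ACM (2019)

\bibitem{Andreoli92}
Andreoli, J.M.: Logic programming with focusing proofs in linear logic. Journal
of Logic and Computation \textbf{2}, 297--347 (1992)

\bibitem{Arisaka13}
Arisaka, R.: Proof-theoretical Observations of BI and BBI Base-logic
Interactions, and Development of Phased Sequent Calculus to Define Logic
Combinations. Ph.D. thesis, Teesside University (2013)

\bibitem{Arisaka16}
Arisaka, R.: Structural interactions and absorption of structural rules in BI
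sequent calculus. In: FSCD 2016. LIPIcs (2016). arXiv:1404.6037

\bibitem{Armelin02}
Armel\'in, P.: Bunched Logic Programming. Ph.D. thesis, Queen Mary, University
of London (2002)

\bibitem{CMS16}
Chaudhuri, K., Marin, S., Stra{\ss}burger, L.: Focused and synthetic nested
sequents. In: FoSSaCS 2016, pp. 390--407. Springer (2016)

\bibitem{Frumin22}
Frumin, D.: Semantic cut elimination for the logic of bunched implications,
formalized in Coq. In: CPP 2022. ACM (2022). arXiv:2112.05515

\bibitem{GJ17}
Galatos, N., Jipsen, P.: Distributive residuated frames and generalized bunched
implication algebras. Algebra Universalis \textbf{78}, 303--336 (2017)

\bibitem{GJKR26}
Galatos, N., Jipsen, P., Knudstorp, S.B., Ramanayake, R.: The logic of bunched
implications is undecidable. In: LICS 2026, article 46. LIPIcs (2026).
arXiv:2603.01595

\bibitem{GL06}
Galmiche, D., Larchey-Wendling, D.: Expressivity properties of Boolean BI
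through relational models. In: FSTTCS 2006. Springer (2006)

\bibitem{GM21}
Gheorghiu, A., Marin, S.: Focused proof-search in the logic of bunched
implications. In: FoSSaCS 2021. Springer (2021). arXiv:2010.08352

\bibitem{Giambrone85}
Giambrone, S.: $TW_+$ and $RW_+$ are decidable. Journal of Philosophical Logic
\textbf{14}, 235--254 (1985)

\bibitem{Kozak09}
Kozak, M.: Distributive full Lambek calculus has the finite model property.
Studia Logica \textbf{91}, 201--216 (2009)

\bibitem{Lafont96}
Lafont, Y.: The undecidability of second order linear logic without
exponentials. Journal of Symbolic Logic \textbf{61}, 541--548 (1996)

\bibitem{LG13}
Larchey-Wendling, D., Galmiche, D.: Nondeterministic phase semantics and the
undecidability of Boolean BI. ACM Transactions on Computational Logic
\textbf{14}(1) (2013)

\bibitem{LMSS92}
Lincoln, P., Mitchell, J., Scedrov, A., Shankar, N.: Decision problems for
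propositional linear logic. Annals of Pure and Applied Logic \textbf{56},
239--311 (1992)

\bibitem{Minsky67}
Minsky, M.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)

\bibitem{OP99}
O'Hearn, P., Pym, D.: The logic of bunched implications. Bulletin of Symbolic
Logic \textbf{5}(2), 215--244 (1999)

\bibitem{Okada02}
Okada, M.: A uniform semantic proof for cut-elimination and completeness of
various first and higher order logics. Theoretical Computer Science
\textbf{281}, 471--498 (2002)

\bibitem{Pym02}
Pym, D.: The Semantics and Proof Theory of the Logic of Bunched Implications.
Applied Logic Series, vol.~26. Springer (2002)

\bibitem{Reynolds02}
Reynolds, J.C.: Separation logic: a logic for shared mutable data structures.
In: LICS 2002, pp. 55--74. IEEE (2002)

\bibitem{Simmons14}
Simmons, R.J.: Structural focalization. ACM Transactions on Computational Logic
\textbf{15}(3) (2014). arXiv:1109.6273

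\bibitem{Zeilberger08}
Zeilberger, N.: On the unity of duality. Annals of Pure and Applied Logic
\textbf{153}, 66--96 (2008)

\end{thebibliography}
\end{document}
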